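\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Hb}{\overline{H}{}}
\def\Cz{\mathbb{C}}
\def\Rz{\mathbb{R}}
\def\Tz{\mathbb{T}}
\def\Zz{\mathbb{Z}}
\def\Fz{\mathbb{F}}
\def\Ez{\mathbb{E}}
\def\Pz{\mathbb{P}}

\title{$L^2$-Betti numbers and measurable cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the measurable cohomology of J. Feldman and C. Moore for Bernoulli shifts of a sofic group. For a non-atomic base, we show that the reduced $\ell^2$-cohomology of the group embeds into it in every degree, with real and with circle coefficients. For any base, a non-zero $n$-th $L^2$-Betti number produces uncountably many classes of degree $n$ which do not come from the group. For sofic groups, this extends a theorem of J. Peterson and T. Sinclair from degree one to all degrees. The converse holds for square-integrable cocycles and fails for finite coefficients.
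\end{abstract}

\maketitle

\section{Introduction}

In \cite{FM1}, J. Feldman and C. Moore attach cohomology groups $H^n(\cR,A)$ to a countable measured equivalence relation $\cR$ and a Polish abelian group $A$. If $\cR$ is the orbit relation of a free, probability measure preserving action of a group $G$ on $X$, then
\[ H^n(\cR,A) = H^n(G,L^0(X,A)), \]
where $L^0(X,A)$ is the group of all measurable maps from $X$ to $A$. The most important coefficient group is the circle $\Tz = \Rz/\Zz$. By \cite{FM2}, a Cartan sub-algebra of a von Neumann algebra is described by a relation $\cR$ together with a class in $H^2(\cR,\Tz)$.
\mn
For Bernoulli shifts, much is known in degree one. S. Popa proved in \cite{P1,P2} that $H^1(\cR,\Tz)=H^1(G,\Tz)$ for infinite Kazhdan groups and for non-amenable products of two infinite groups. In the other direction, J. Peterson and T. Sinclair showed in \cite{PS} that this equality fails whenever the first $L^2$-Betti number $\beta_1^{(2)}(G)$ is non-zero. In degree two, Popa asked whether $H^2(\cR,\Tz) = H^2(G,\Tz)$ holds for Kazhdan groups. Y. Jiang answered this negatively in \cite{J}, by finding the countable group $H^2(G,\Zz G)$ in the quotient. We are not aware of a published example of a probability measure preserving relation with $H^n(\cR,\Tz) \neq 0$ for some $n \geq 3$.

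By the work of D. Gaboriau \cite{Ga}, all the numbers $\beta_n^{(2)}(G)$ are invariants of $\cR$. This leads to the problem whether they are visible in the cohomology of $\cR$ for $n \geq 2$, as they are for $n=1$. The difficulty is that $L^0(X,\Rz)$ is not locally convex. A measurable primitive of a cocycle need not be integrable, so that it can neither be averaged nor be paired with an $\ell^2$-cycle.
\mn
We solve this problem for Bernoulli shifts of sofic groups, in all degrees and with no finiteness assumption on the group. Theorem \ref{equiv} gives
\[ \beta_n^{(2)}(G) \neq 0 \quad \Longrightarrow \quad {\rm coker}\left( H^n(G,\Tz) \to H^n(\cR,\Tz) \right) \mbox{ is uncountable,} \]
and the same for $\Rz$ in place of $\Tz$. The cocycles we find are not even limits of cocycles which are cohomologous to constant ones, and in this form the statement has a converse for square-integrable cocycles. If the base is non-atomic, the whole reduced $\ell^2$-cohomology embeds, see Theorem \ref{gauss}. It follows that every $n \geq 1$ occurs as the top non-vanishing degree of the cohomology of an ergodic probability measure preserving relation. For $n \geq 2$, we do not settle the case of groups which are not sofic.
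\mn
The text is arranged as follows. Section $2$ reduces the problem to a question about a single matrix over $\Zz G$. Section $3$ provides three estimates on finite models of a Bernoulli shift. The main result is proved in Section $4$, and Section $5$ contains applications. Section $6$ treats finite coefficients, and some open questions are collected in Section $7$.
\mn
Throughout, $G$ is a countably infinite group and $n \geq 1$. A \textit{Bernoulli shift} is a product space $\Omega=K^G$ with the action $(g\omega)(h) = \omega(g^{-1}h)$, where the base $K$ is a standard probability space whose measure is not a point mass. The group acts on functions by $(gf)(\omega) = f(g^{-1}\omega)$, and $L^0$ carries the topology of convergence in measure. Hilbert spaces are real unless we say otherwise, and $L^2_0$ denotes the square-integrable functions of mean zero. We write $|\cdot|$ for Euclidean norms. For $L^2$-Betti numbers of arbitrary groups we refer to \cite{L2}.

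\section{Reduced cohomology}

The following result is the one we are going to extend, see Theorem \ref{equiv}.

\begin{theorem}[Peterson-Sinclair, \cite{PS}]
If $\beta_1^{(2)}(G) \neq 0$, then the Bernoulli shift of $G$ with non-atomic base has a $\Tz$-valued $1$-cocycle which is not cohomologous to a character of $G$.
\end{theorem}

The cocycle is obtained by exponentiating the Gaussian process attached to an unbounded cocycle with values in $\ell^2G$. This construction makes sense in every degree. However, it does not preserve non-triviality in general. For example, $H^2(\Zz^2,\ell^2\Zz^2) \neq 0$, whereas the cohomology of a hyperfinite relation vanishes in degrees $n \geq 2$, see \cite{FM1}. We therefore work with reduced cohomology.

\subsection{Cochains}
Let $F_*$ be a resolution of $\Zz$ by countably generated free $\Zz G$-modules. For a topological $G$-module $M$, we give $\Hom_{\Zz G}(F_n,M)$ the topology of pointwise convergence. We denote the cocycles by $Z^n(G,M)$ and the coboundaries by $B^n(G,M)$, and put $\Hb^n(G,M) = Z^n(G,M)/\overline{B^n(G,M)}$.

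\begin{definition}
Let $G$ act on a probability space $X$, preserving the measure. We regard $A$ as the group of constants in $L^0(X,A)$ and define the essential cohomology
\[ E^n(X,A) = Z^n(G,L^0(X,A)) \Big/ \, \overline{B^n(G,L^0(X,A)) + Z^n(G,A)}. \]
\end{definition}

Chain maps between resolutions induce continuous maps on cochains, so these groups do not depend on $F_*$. Note that $E^n(X,A)$ is a quotient of the cokernel of $H^n(G,A) \to H^n(G,L^0(X,A))$. If a cocycle is trivial in $E^n(X,A)$, then so is its pull-back along any equivariant measure preserving map.
\mn
Let $\Sigma$ be a set of $m$ basis elements of $F_n$. Their boundaries involve only finitely many basis elements of $F_{n-1}$. Hence there is a matrix $D_\Sigma \in M_{m \times k}(\Zz G)$ such that
\begin{equation} \label{matrix}
\{ c|_\Sigma \colon c \in B^n(G,M) \} = D_\Sigma M^k
\end{equation}
for every module $M$. A cochain $c$ belongs to $\overline{B^n(G,M)}$ if and only if $c|_\Sigma \in \overline{D_\Sigma M^k}$ for all finite $\Sigma$.

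\subsection{$L^2$-Betti numbers}
The next lemma is known, compare \cite{PT}. It rests on the duality for modules over the ring of affiliated operators from \cite{Th}. We include the argument since no finiteness assumption is made.

\begin{lemma} \label{betti}
Let $\Omega$ be a Bernoulli shift of $G$. Then
\[ \beta_n^{(2)}(G) = 0 \iff \Hb^n(G,\ell^2G)=0 \iff \Hb^n(G,L^2_0(\Omega))=0. \]
\end{lemma}
\begin{proof}
For the first equivalence we may complexify $\ell^2 G$. Let $\cU \supset \ell^2G$ be the ring of operators affiliated with the group von Neumann algebra $LG$. We have $\beta_n^{(2)}(G) = \dim_\cU H_n(G,\cU)$, see Chapter $8$ in \cite{L2}. By Section $3$ in \cite{Th}, the ring $\cU$ is self-injective, and a $\cU$-module has dimension zero exactly if its dual is zero. Thus $H^n(G,\cU) = \Hom_\cU(H_n(G,\cU),\cU)$, and this group vanishes if and only if $\beta_n^{(2)}(G)=0$. Recall also that countably many elements of $\cU$ become bounded after multiplication by a single projection, whose trace can be taken arbitrarily close to $1$.

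Suppose that $H^n(G,\cU)=0$ and let $c \in Z^n(G,\ell^2G)$. Then $c$ is the coboundary of a $\cU$-valued cochain $b$. Choose projections $p_j \to 1$ such that $bp_j$ takes values in $LG$. The coboundaries $cp_j$ converge to $c$.

Suppose that $H^n(G,\cU) \neq 0$. There are a $\cU$-valued cocycle $c$ and a cycle $\sum_\sigma u_\sigma \otimes \sigma$ with $u=\sum_\sigma u_\sigma c(\sigma) \neq 0$. Choose projections $p,q$ such that $cp$ takes values in $LG$, all $qu_\sigma$ lie in $LG$, and $qup \neq 0$. On $\ell^2G$-valued cochains, the map $c' \mapsto \sum_\sigma qu_\sigma c'(\sigma)$ is continuous and vanishes on coboundaries. It does not vanish on $cp$.

For the second equivalence, take an orthonormal basis of $L^2(K)$ which contains $1$. The non-constant finite products of basis elements form a basis of $L^2_0(\Omega)$. It is permuted by $G$ with finite stabilizers and contains a free orbit. Hence $L_0^2(\Omega)$ contains $\ell^2G$ and is contained in a multiple of $\ell^2G$. Vanishing of $\Hb^n$ passes to Hilbert sums by truncation, and to sub-representations by orthogonal projection.
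\end{proof}

\section{Finite models}

\subsection{Sofic approximations}
Recall that $G$ is \textit{sofic} if there is a sequence of finite sets $V$, each equipped with permutations $v \mapsto vg$ for $g \in G$, such that for fixed $g,h \in G$
\begin{enumerate}
\item $(vg)h = v(gh)$ for almost all $v$, and
\item if $g \neq h$, then $vg \neq vh$ for almost all $v$.
\end{enumerate}
Here $N$ denotes the cardinality of $V$, and \textit{almost all} means all but $o(N)$. Limits are taken along the sequence, and $N \to \infty$ since $G$ is infinite. Residually finite groups and amenable groups are sofic. Counting labellings of $V$ in order to study a Bernoulli shift is a method due to L. Bowen \cite{Bo}.
\mn
We call $f\colon K^G \to \Rz^m$ \textit{local} if $f(\omega) = f_0(\omega|_B)$, where $B \subset G$ is finite and $f_0$ depends on each coordinate only through a finite measurable partition of $K$. Local functions are dense in $L^2$ and in $L^0$. For $x \in K^V$ we define $f^V = f^V(x) \in (\Rz^m)^V$ by
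\[ f^V(v) = f_0\left( (x(vh))_{h \in B} \right) \]
if the points $vh$, $h \in B$, are distinct, and by $f^V(v)=0$ otherwise. The symbols $\Pz$ and $\Ez$ refer to the product measure on $K^V$. On $(\Rz^m)^V$ we use the normalized norm $\|u\| = N^{-1/2}|u|$.

Let $D \in M_{m \times k}(\Zz G)$, and let $\|D\|_1$ be the sum of the absolute values of all its coefficients. Replacing each $g$ by the operator $(gu)(v) = u(vg)$, we obtain an integer matrix $D_V\colon (\Rz^k)^V \to (\Rz^m)^V$ of norm at most $\|D\|_1$. We will use two elementary facts.
\begin{itemize}
\item[(a)] At almost all $v$, the assignment $f \mapsto f^V$ respects pointwise operations, and turns $D$ and its adjoint $D^*$ into $D_V$ and its transpose $D_V^t$. The exceptional set does not depend on $x$.
\item[(b)] If $f$ is local, then $N^{-1}\sum_v f^V(v) \to \int f$, in expectation and in probability.
\end{itemize}
The first is immediate from the definitions. For the second, note that $f^V(v)$ has the distribution of $f$ for almost all $v$, and that it is independent of $f^V(w)$ unless $vB \cap wB \neq \emptyset$. For given $v$ this leaves at most $|B|^2$ points $w$, so the variance of the average is $O(1/N)$.

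\subsection{The cokernel}
For the rest of this section, $f\colon \Omega \to \Rz^m$ is a non-zero local function of mean zero, and $L = 2|B| \cdot \|f\|_\infty$. Note that $\Ez f^V = 0$.

\begin{lemma} \label{rank}
Every orthogonal projection $\Pi$ on $(\Rz^m)^V$ satisfies
\[ \Ez \|\Pi f^V\|^2 \leq L^2 \cdot \frac{\rk \Pi}{N}. \]
\end{lemma}
\begin{proof}
Let $e \in (\Rz^m)^V$ with $|e|=1$. By the independence noted above,
\[ \Ez \langle e,f^V \rangle^2 \leq \|f\|_\infty^2 \sum_{vB \cap wB \neq \emptyset} |e(v)| \cdot |e(w)| \leq \|f\|_\infty^2 |B|^2 \leq L^2. \]
Now sum over an orthonormal basis of the range of $\Pi$ and divide by $N$.
\end{proof}

Let $Q$ be the orthogonal projection of $L^2(\Omega)^m$ onto $\ker D^*$, and let $Q_V$ be the orthogonal projection onto $\ker D_V^t$. The proof of the next lemma uses the integrality argument of W. L\"uck \cite{L1}, which was applied to sofic groups in \cite{ES}.

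\begin{lemma} \label{approx}
We have $\liminf \Ez \|Q_V f^V\|^2 \geq \|Qf\|^2$.
\end{lemma}
\begin{proof}
Put $\Lambda = \max\{2,\|D\|_1^2\}$. Let $\nu$ be the spectral measure of $DD^*$ at $f$, and let $\nu_V$ be the expected spectral measure of $D_VD_V^t$ at $f^V$, taken with respect to the normalized norm. These are measures on $[0,\Lambda]$. By (a) and (b), the moments of $\nu_V$ converge to those of $\nu$. Hence, for $0<\lambda<1$,
\[ \liminf \nu_V([0,\lambda)) \geq \nu([0,\lambda)) \geq \|Qf\|^2. \]
The product of the non-zero eigenvalues of $D_VD_V^t$ is a positive integer. Therefore at most $mN \log \Lambda/|\log \lambda|$ eigenvalues lie in $(0,\lambda)$, and Lemma \ref{rank} gives
\[ \nu_V((0,\lambda)) \leq \frac{mL^2 \log \Lambda}{|\log \lambda|}. \]
Since $\Ez\|Q_Vf^V\|^2 = \nu_V(\{0\})$, the claim follows as $\lambda \to 0$.
\end{proof}

\subsection{Distance to an affine subspace}
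We need the inequality of M. Talagrand, Theorem $4.1.1$ in \cite{Ta}. For a subset $Y$ of a product of finitely many finite probability spaces, it states that
\[ \Pz(Y) \cdot \Pz(d(x,Y) \geq u) \leq e^{-u^2/4}, \quad \mbox{where} \quad d(x,Y) = \sup_{\alpha \geq 0,\, |\alpha| \leq 1} \ \inf_{x' \in Y} \sum_{w\colon x(w) \neq x'(w)} \alpha_w. \]
Its use for the distance of a random vector to a subspace is familiar from random matrix theory, see \cite{TV}.

\begin{lemma} \label{small}
Let $\Pi$ be an orthogonal projection on $(\Rz^m)^V$, and let $\rho>0$ satisfy
\[ \left(\Ez\|\Pi f^V\|^2\right)^{1/2} \geq 2\rho + 4LN^{-1/2}. \]
Then
\[ \Pz\left( \|\Pi(f^V - y)\| \leq \rho \right) \leq 4 \exp\left(-\frac{\rho^2 N}{4L^2}\right), \quad \forall y \in (\Rz^m)^V. \]
\end{lemma}
\begin{proof}
Since $f$ is local, we may assume that $K$ is finite. Put $F(x) = |\Pi(f^V(x)-y)|$. Given $x$, choose $e$ in the range of $\Pi$ with $|e| = 1$ and $F(x) = \langle e, f^V(x)-y\rangle$. For all $x'$ we get
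\[ F(x) - F(x') \leq \langle e, f^V(x) - f^V(x') \rangle \leq \sum_{w\colon x(w) \neq x'(w)} \alpha_w, \]
where $\alpha_w = 2\|f\|_\infty \sum |e(v)|$ and the sum runs over the $|B|$ pairs $(v,h) \in V \times B$ with $vh=w$. The Cauchy-Schwarz inequality gives $|\alpha| \leq L$. Thus Talagrand's inequality yields
\[ \Pz(F \leq s) \cdot \Pz(F \geq s+u) \leq e^{-u^2/4L^2}, \quad \forall s \in \Rz,\ u>0. \]
If $s_0$ is a median of $F$, it follows that $\Pz(|F-s_0| \geq u) \leq 4e^{-u^2/4L^2}$, and by integration that $\Ez(F-s_0)^2 \leq 16L^2$. Since $f^V$ has mean zero, $\Ez F^2 \geq N\, \Ez\|\Pi f^V\|^2$. We conclude that
\[ s_0 \geq (\Ez F^2)^{1/2} - 4L \geq 2\rho N^{1/2}. \]
It remains to take $u = \rho N^{1/2}$.
\end{proof}

\section{Square-integrable cocycles}

\subsection{A single matrix}
The following theorem is the main step. If a function is close to the range of $D$ modulo $1$, then its finite model is close to one of exponentially many affine subspaces. Lemma \ref{small} makes each of these events exponentially unlikely, but the exponent may be too small. We increase it by superposing independent copies of the function at different scales.

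\begin{theorem} \label{core}
Let $G$ be sofic, let $\Omega$ be a Bernoulli shift, and let $D \in M_{m \times k}(\Zz G)$. Let $\zeta \in L^2_0(\Omega)^m$. Assume that for every $t \in \Rz$, the function $t\zeta \bmod 1$ lies in the closure of
\[ D\, L^0(\Omega,\Tz)^k + \Tz^m \subset L^0(\Omega,\Tz)^m. \]
Then $\zeta$ lies in the $L^2$-closure of $D\, L^2_0(\Omega)^k$.
\end{theorem}
\begin{proof}
Both $D$ and $D^*$ preserve the decomposition $L^2 = \Rz \oplus L^2_0$. Hence we have to show that $a = \|Q\zeta\|$ is zero. Assume that $a>0$.
\mn
\textit{Choice of constants.} Fix a local function $f$ of mean zero with $\|f - \zeta\| \leq a/32$, and let $L$ be as in Section $3$. Put
\[ \delta = \frac{a^2}{4mL^2}, \quad \gamma = \frac{a^2}{64L^2}, \quad C = 2\|\zeta\|, \quad \theta = \frac{a}{32C}, \quad C_1 = 2C + \|D\|_1 + \sqrt{m} + 1. \]
Note that $\theta < 1/2$. Choose an integer $r$ with
\begin{equation} \label{r}
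\gamma r > C_1^2 + m + 1,
\end{equation}
and put $\varepsilon = \min\{1, \theta^r a/16\}$.

For $S \subset V$, let $\Pi_S$ be the orthogonal projection onto the space of vectors in $\ker D_V^t$ which vanish on $S$. It annihilates the range of $D_V$ and all vectors supported on $S$. If $|S| \leq \delta N$, then $Q_V - \Pi_S$ is a projection of rank at most $m\delta N$. By Lemmas \ref{rank} and \ref{approx},
\[ \Ez\|\Pi_S f^V\|^2 \geq \left(\frac{31a}{32}\right)^2 - \frac{a^2}{4} - o(1) \geq \left(\frac{3a}{4}\right)^2 \]
far enough along the sequence, uniformly in $S$. Lemma \ref{small} with $\rho=a/4$ now shows that eventually
\begin{equation} \label{one}
\Pz\left(\|\Pi_S(f^V - y)\| \leq a/4\right) \leq 4e^{-\gamma N}
\end{equation}
for all $y$ and all $S$ with $|S| \leq \delta N$.
\mn
\textit{An event of high probability.} Consider the Bernoulli shift $\Omega^r = (K^r)^G$. We apply the assumption to $t = \theta^j$ on the $j$-th factor, for $0 \leq j < r$, and add the results. After lifting from $\Tz$ to $[0,1]$, we obtain a measurable map $b\colon \Omega^r \to [0,1]^k$ and a constant $\kappa \in [0,1]^m$ such that
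\[ \dist\Big( \sum_{j=0}^{r-1} \theta^j \zeta(\omega_j) - (Db)(\omega) - \kappa,\ \Zz^m \Big) \leq \varepsilon/2 \]
outside a set of measure less than $\delta/2$. We approximate $b$ by a local function with values in $[0,1]^k$, again called $b$, and $\zeta$ by a local function $z$ with $\|z - \zeta\| \leq a/32$. If the approximations are good enough, the same inequality holds with $z$ in place of $\zeta$ and $\varepsilon$ in place of $\varepsilon/2$, outside a set of measure less than $\delta$.

Let $x = (x_0,\dots,x_{r-1}) \in (K^V)^r$ be random, and write
\[ f_j = f^V(x_j), \quad z_j = z^V(x_j), \quad \xi = \sum_{j=0}^{r-1} \theta^j z_j, \quad w = \xi - D_Vb^V(x) - \kappa. \]
Let $S$ be the set of $v$ with $\dist(w(v),\Zz^m) > \varepsilon$. By (a) and (b), the event
\begin{equation} \label{good}
|S| \leq \delta N, \qquad \|z_j\| \leq C \quad \mbox{and} \quad \|z_j - f_j\| \leq a/8 \quad \mbox{for all } j
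\end{equation}
has probability tending to $1$.

Assume that (\ref{good}) holds. Let $\ell(v) \in \Zz^m$ be a nearest integer point to $w(v)$ for $v \notin S$, and put $\ell(v)=0$ for $v \in S$. Since $\|\xi\| \leq 2C$, we have $\|\ell\| \leq \|w\| + \varepsilon \leq C_1$. Moreover, $|w(v) - \ell(v)| \leq \varepsilon$ outside $S$, and hence
\begin{equation} \label{close}
\|\Pi_S(\xi - \kappa - \ell)\| = \|\Pi_S(w - \ell)\| \leq \varepsilon.
\end{equation}
Define
\begin{equation} \label{yj}
y_j = \theta^{-j}\Big( \kappa + \ell - \sum_{i<j} \theta^i z_i \Big).
\end{equation}
Then $z_j - y_j = \theta^{-j}(\xi - \kappa - \ell) - \sum_{i>j} \theta^{i-j}z_i$. From (\ref{good}) and (\ref{close}) we obtain
\begin{equation} \label{all}
\|\Pi_S(f_j - y_j)\| \leq \frac{a}{8} + \theta^{-j}\varepsilon + 2\theta C \leq \frac{a}{4}, \quad 0 \leq j < r.
\end{equation}
\mn
\textit{Counting.} We have shown that, with probability tending to $1$, there is a pair $(S,\ell)$ with $|S| \leq \delta N$, $\ell \in (\Zz^m)^V$ and $\|\ell\| \leq C_1$, for which (\ref{all}) holds. Now fix such a pair in advance, and define $y_j$ by (\ref{yj}). Then $y_j$ depends only on $x_0,\dots,x_{j-1}$, and $f_j$ depends only on $x_j$. Conditioning successively and using (\ref{one}), we see that (\ref{all}) has probability at most $4^re^{-\gamma rN}$.

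There are at most $2^N$ sets $S$. The number of vectors $\ell$ is at most
\[ \sum_{\ell \in \Zz^{mN}} e^{C_1^2N - |\ell|^2} = e^{C_1^2N}\Big(\sum_{i \in \Zz} e^{-i^2}\Big)^{mN} \leq e^{(C_1^2+m)N}. \]
So the probability that some pair satisfies (\ref{all}) is at most $4^re^{(C_1^2+m+1-\gamma r)N}$. By (\ref{r}) this tends to zero, which is a contradiction.
\end{proof}

\subsection{Cohomology}
We can now return to cocycles.

\begin{theorem} \label{main}
Let $G$ be sofic and let $X$ be a factor of a Bernoulli shift of $G$. Let $\zeta$ be a cocycle whose class in $\Hb^n(G,L_0^2(X))$ is non-zero. Then
\[ T(\zeta) = \{ t \in \Rz \colon t\zeta \bmod 1 \mbox{ is trivial in } E^n(X,\Tz) \} \]
is a discrete sub-group of $\Rz$. In particular, the class of $\zeta$ in $E^n(X,\Rz)$ is non-zero.
\end{theorem}
\begin{proof}
The set $T(\zeta)$ is the kernel of a continuous homomorphism from $\Rz$ to a Hausdorff group. Hence it is a closed sub-group, and we only have to exclude $T(\zeta)=\Rz$.

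Let $\Omega \to X$ be the factor map. Conditional expectation is an equivariant retraction of $L_0^2(\Omega)$ onto $L^2_0(X)$, so that $\zeta$ remains non-zero in $\Hb^n(G,L^2_0(\Omega))$. Thus there is a finite set $\Sigma$ of basis elements such that $\zeta|_\Sigma$ is not in the closure of $D_\Sigma L_0^2(\Omega)^k$. If $T(\zeta) = \Rz$, then (\ref{matrix}) shows that $\zeta|_\Sigma$ and $D_\Sigma$ satisfy the assumption of Theorem \ref{core}. This is impossible.

Finally, if $\zeta$ were trivial in $E^n(X,\Rz)$, then so would be all its multiples, and we would have $T(\zeta)=\Rz$.
\end{proof}

\begin{theorem} \label{equiv}
Let $G$ be sofic, let $\Omega$ be any Bernoulli shift of $G$, and let $n \geq 1$. The following are equivalent:
\begin{enumerate}
\item $\beta_n^{(2)}(G)=0$,
\item every $\zeta \in Z^n(G,L^2(\Omega))$ is trivial in $E^n(\Omega,\Rz)$,
\item for every $\zeta \in Z^n(G,L^2(\Omega))$, the cocycle $\zeta \bmod 1$ is trivial in $E^n(\Omega,\Tz)$.
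\end{enumerate}
If $\beta_n^{(2)}(G) \neq 0$, then $E^n(\Omega,\Rz)$ and $E^n(\Omega,\Tz)$ are uncountable.
\end{theorem}
\begin{proof}
The mean of a square-integrable cocycle is a constant cocycle. Under $(1)$, the remainder is a limit of coboundaries by Lemma \ref{betti}. Thus $(1)$ implies $(2)$, and $(2)$ clearly implies $(3)$.

If $\beta_n^{(2)}(G) \neq 0$, then Lemma \ref{betti} provides a cocycle $\zeta$ to which Theorem \ref{main} applies. Its multiples give embeddings $\Rz \to E^n(\Omega,\Rz)$ and $\Rz/T(\zeta) \to E^n(\Omega,\Tz)$. Hence $(3)$ fails, and both groups are uncountable.
\end{proof}

The group $T(\zeta)$ can be non-zero, since $\zeta$ may be integer-valued. In the next section we will see that this does not happen for Gaussian cocycles.

\section{Gaussian cocycles}

\subsection{An embedding}
A Bernoulli shift with non-atomic base can be written as $\Omega = \Rz^G$, where $\Rz$ carries the standard Gaussian measure. The formula
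\[ W(\eta)(\omega) = \sum_{g \in G} \eta(g)\omega(g) \]
defines an equivariant isometry $W\colon \ell^2G \to L^2_0(\Omega)$.

\begin{theorem} \label{gauss}
Let $G$ be sofic. For every $n \geq 1$, the map $c \mapsto W(c) \bmod 1$ induces an injective continuous homomorphism
\[ \Hb^n(G,\ell^2G) \longrightarrow E^n(\Omega,\Tz). \]
\end{theorem}
\begin{proof}
Only injectivity needs a proof. Assume that $W(c) \bmod 1$ is trivial. For $s \in [0,1]$, the two maps
\[ \Omega \times \Omega \to \Omega, \quad (\omega,\omega') \mapsto \sqrt{1-s^2}\,\omega \pm s\,\omega' \]
are equivariant and preserve the measure. The two pull-backs of $W(c)$ differ by $2s\zeta$, where $\zeta(\omega,\omega') = W(c)(\omega')$. Hence $T(\zeta)$ contains $[0,2]$. Since $\Omega \times \Omega$ is a Bernoulli shift, Theorem \ref{main} shows that $\zeta$ vanishes in $\Hb^n(G,L^2_0(\Omega \times \Omega))$. As $\zeta$ is the image of $c$ under an equivariant isometry, $c$ vanishes in $\Hb^n(G,\ell^2G)$.
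\end{proof}

The classes considered by Jiang \cite{J} in degrees one and two arise from Pontryagin duality. Each $c \in Z^n(G,\Zz G)$ defines a $\Tz$-valued cocycle on the Bernoulli shift $\Tz^G$, namely $\chi_c(\sigma)(\omega) = \sum_g c(\sigma)(g)\,\omega(g)$. We obtain a criterion for their non-triviality in all degrees.

\begin{corollary}
Let $G$ be sofic. If $c \in Z^n(G,\Zz G)$ is non-zero in $\Hb^n(G,\ell^2G)$, then $\chi_c$ is non-zero in $E^n(\Tz^G,\Tz)$.
\end{corollary}
\begin{proof}
For each $t \in \Rz$, the map $\Tz^G \times \Rz^G \to \Tz^G$, $(\omega,\omega') \mapsto \omega + t\omega'$, is equivariant and preserves the measure. Moreover, $\chi_c(\omega+t\omega') - \chi_c(\omega) = tW(c)(\omega') \bmod 1$. If $\chi_c$ were trivial, this cocycle would be trivial for all $t$, contrary to Theorem \ref{main}.
\end{proof}

\subsection{Examples}
Bernoulli shifts of infinite groups are ergodic and essentially free. Therefore our results are statements about the cohomology of their orbit relations.

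\begin{corollary}
For every $n \geq 1$ there is an ergodic probability measure preserving relation $\cR$ such that $H^n(\cR,\Rz)$ and $H^n(\cR,\Tz)$ are uncountable, and $H^j(\cR,A)=0$ for all $j>n$ and all $A$.
\end{corollary}
\begin{proof}
Take a Bernoulli shift of the product of $n$ free groups of rank two. This group is residually finite and has cohomological dimension $n$. By the K\"unneth formula, its $n$-th $L^2$-Betti number is $1$. Now apply Theorem \ref{equiv}.
\end{proof}

We can also strengthen the negative answer to Popa's question from a countable to an uncountable group of additional classes.

\begin{corollary}
Let $G$ be a torsion-free cocompact lattice in ${\rm SL}_3(\mathbb{Q}_p)$, so that $G$ is a Kazhdan group. For the orbit relation $\cR$ of any Bernoulli shift of $G$, the cokernel of $H^2(G,\Tz) \to H^2(\cR,\Tz)$ is uncountable.
\end{corollary}
\begin{proof}
The group is finitely generated and linear, hence sofic. It acts freely on the two-dimensional Bruhat-Tits building. If there are $s$ orbits of vertices, then there are $s(p^2+p+1)$ orbits of edges and $s(p^2+p+1)(p+1)/3$ orbits of triangles. Since $\beta_0^{(2)}(G)=0$, we get
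\[ \beta_2^{(2)}(G) \geq \chi(G) = \frac{s(p-1)^2(p+1)}{3} > 0. \]
Thus Theorem \ref{equiv} applies.
\end{proof}

\section{Finite coefficients}

For finite coefficients, the role of the $L^2$-Betti numbers is taken by the growth of homology modulo $p$. We only treat the top degree, where every cochain is a cocycle.

\begin{proposition} \label{modp}
Let $G$ have a finite classifying space of dimension $n$, and let $(G_i)$ be a decreasing sequence of normal sub-groups of finite index with trivial intersection. Assume that
\[ \limsup_i \frac{\dim_{\Fz_p} H^n(G_i,\Fz_p)}{[G:G_i]} > 0. \]
Then $E^n(\Omega,\Fz_p) \neq 0$ for the Bernoulli shift $\Omega$ with non-atomic base.
\end{proposition}
\begin{proof}
We use the cellular resolution. Let $D \in M_{m \times k}(\Zz G)$ be the last coboundary map. The sets $V = G_i \backslash G$ form a sofic approximation, and by Shapiro's lemma the cokernel of $D_V$ over $\Fz_p$ is $H^n(G_i,\Fz_p)$. After passing to a sub-sequence, its dimension is at least $\beta N$ for some $\beta>0$.

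Let $\zeta$ be a function of $\omega(1)$ which is uniformly distributed on $\Fz_p^m$. Assume that it is trivial in $E^n(\Omega,\Fz_p)$. Given $\varepsilon>0$, there are a local function $b$ and a constant $\kappa$ such that $\zeta = Db + \kappa$ outside a set of measure less than $\varepsilon$. Facts (a) and (b) show that, with probability tending to $1$, the vector $\zeta^V - \kappa$ agrees with a vector in the range of $D_V$ outside at most $\varepsilon N$ points. But $\zeta^V$ is uniformly distributed on $(\Fz_p^m)^V$, so this probability is at most
\[ \sum_{j \leq \varepsilon N} \binom{N}{j}\, p^{m\varepsilon N - \beta N}. \]
For small $\varepsilon$ this tends to zero, which is a contradiction.
\end{proof}

\begin{corollary}
There is a residually finite group $G$ with $\beta_j^{(2)}(G)=0$ for all $j \geq 0$, and with $E^3(\Omega,\Fz_2) \neq 0$ for the Bernoulli shift with non-atomic base.
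\end{corollary}
\begin{proof}
Let $G$ be the right-angled Artin group of a flag triangulation $Y$ of the real projective plane. It is residually finite and has a finite classifying space of dimension $3$. G. Avramidi, B. Okun and K. Schreve showed in \cite{AOS} that, over any field, the normalized $j$-th Betti numbers of a sequence $(G_i)$ as above converge to the reduced Betti number of $Y$ in degree $j-1$. Over $\mathbb{Q}$ all these limits are zero, so the $L^2$-Betti numbers vanish by \cite{L1}. Over $\Fz_2$ the limit for $j=3$ is $1$, and Proposition \ref{modp} applies.
\end{proof}

\section{Conclusion}

For sofic groups, Theorem \ref{equiv} decides exactly when square-integrable cocycles contribute to the essential cohomology of a Bernoulli shift. Soficity is used for the counting in Theorem \ref{core}. It is a real restriction, since there are even hyperbolic groups which are not sofic, see \cite{ST}. We do not know whether Theorem \ref{equiv} holds for all countable groups when $n \geq 2$.

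Our method does not determine which classes in $H^n(G,\Rz)$ survive in $H^n(\cR,\Rz)$. It also says nothing about real cocycles which are not square-integrable. In particular, we do not know whether $\beta_n^{(2)}(G)=0$ forces $E^n(\Omega,\Rz)=0$.

\end{document}
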